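\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Diophantine inequalities with primes]{Diophantine inequalities with two and four primes, up to the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<c<(1+\sqrt5)/2$ and let $\eta>0$ be small. We prove that
\[|p_1^c+\cdots+p_s^c-R|<R^{-\eta}\]
is soluble in primes for almost all $R$ when $s=2$, with a power saving in the exceptional set, and for all large $R$ when $s=4$. Both statements were known for $c<39/29$. For $c<3/2$ we obtain a lower bound of the expected order for the number of solutions.

If one prime is replaced by a product of two primes, we reach the whole range $1<c<2$, which is best possible for $s=2$. For five primes we raise the limit on $c$ from $378/181$ to $150/71$.
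\end{abstract}
\maketitle

\section{Introduction}

Fix a non-integer $c>1$. The study of
\[|p_1^c+\cdots+p_s^c-R|<R^{-\eta}\tag*{$(1)_s$}\]
in primes $p_j$ goes back to Piatetski-Shapiro \cite{ps}. Write $\mc N_s(R)$ for the number of solutions, and $\mc A_s(R)$ for the number with $R^{1/c}/8<p_j\le R^{1/c}$ for every $j$. The lower bound of the expected order is
\[\mc A_s(R)\gg R^{s/c-1-\eta}(\log R)^{-s}.\tag*{$(2)_s$}\]

The best published ranges for $s=2,4,5$ are due to Baker \cite{bak}, who combined a device of Cai \cite{cai} with strong pointwise bounds for exponential sums. References for the older results listed below are in \cite{bak,kt,zllz}. Our main tool is a weighted mean square estimate for sums with arbitrary bounded coefficients (Lemma \ref{key}). With it, any pointwise power saving is enough.

In the theorems, $\kappa>0$ is arbitrary, and $\delta,\eta>0$ are sufficiently small in terms of $c$ and $\kappa$. `Almost all $R$' means all $R\in[V,2V]$ outside a set of measure $O(V^{1-\delta})$.

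\begin{thm}\label{t1}
The following hold for almost all $R$.

{\rm(i)} If $c<\frac{1+\sqrt5}2=1.6180\ldots$, then $\mc N_2(R)\gg R^{1/c+1/c^2-1-\kappa}$. In particular $(1)_2$ is soluble.

{\rm(ii)} If $c<3/2$, then $(2)_2$ is true.
\end{thm}

Earlier limits for $c$ include
\begin{center}
$15/14$ (Laporta), $43/36$ (Zhai--Cao), $6/5$ (Kumchev--Laporta),\\
$59/44$ (Li--Cai), $39/29=1.3448\ldots$ \cite{bak}.
\end{center}
In \cite{bak} the value $c=4/3$ is omitted, and the exceptional set has measure $O(V\exp(-C(\log V)^{1/4}))$.

\begin{thm}\label{t2}
The following hold for all large $R$.

{\rm(i)} If $c<\frac{1+\sqrt5}2$, then $\mc N_4(R)\gg R^{2/c+2/c^2-1-\kappa}$.

{\rm(ii)} If $c<3/2$, then $(2)_4$ is true.
\end{thm}

Earlier limits include
\begin{center}
$81/68$ (Zhai--Cao), $97/81$ (Mu), $59/44$ (Li--Cai),\\
$1193/889$ (Zhang--Li), $39/29$ \cite{bak}.
\end{center}

For $c>2$ there are only $o(V)$ sums $n_1^c+n_2^c\le 3V$. The natural conjecture is therefore that $(1)_2$ is soluble for almost all $R$ whenever $1<c<2$. Work of Kumchev and Laporta covers almost every such $c$; see \cite[\S5.7]{kt}. We do not prove the conjecture. We do prove it with one additional prime factor.

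\begin{thm}\label{t3}
Let $1<c<2$. In the definition of $\mc A_s(R)$, let $p_1$ run over products of exactly two primes, the other variables remaining prime. Then $(2)_2$ is true for almost all $R$, and $(2)_4$ for all large $R$.
\end{thm}

A short separate argument handles five primes.

\begin{thm}\label{t4}
If $c<\frac{150}{71}=2.1126\ldots$, then $(2)_5$ is true for all large $R$.
\end{thm}

Earlier limits include
\begin{center}
$\frac{1+\sqrt5}2$ (Garaev), $81/40$ (Zhai--Cao), $2.041$ (Baker--Weingartner),\\
$52/25$ (Li--Cai), $378/181=2.0883\ldots$ \cite{bak}.
\end{center}

We now fix notation. It is enough to treat $0.9X^c\le R\le X^c$ with $X$ large. Put $\mc L=\log X$, $e(t)=e^{2\pi it}$ and $\widehat f(x)=\int f(u)e(-xu)\,du$. The letter $\eps$ denotes an arbitrarily small positive number. In this paper $n\sim N$ means $N/8<n\le N$, and
\[S_N(x)=\sum_{p\sim N}e(p^cx).\]
For Theorems \ref{t1}(i) and \ref{t2}(i) we use diminishing ranges, as is classical in Waring's problem: half of the primes have size $X$, and half have a size $Y$ slightly below $X^{1/c}$. In all other cases $Y=X$.

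Choose a smooth even $\phi\ge0$, supported in $(-1,1)$ and positive on $[-\frac12,\frac12]$, with $\int\phi=1$ and $\Phi=\widehat\phi\ge0$. A suitable self-convolution will do. Let $\phi_t(u)=t^{-1}\phi(u/t)$ and
\[\tau=X^{-c\eta},\qquad B=Y^{c-1/3},\qquad \Psi(x)=\Phi(\tau x)(1-\Phi(Bx)).\]
Since $c<3$ in all our theorems,
\begin{equation}\label{psi}
0\le\Psi\le1,\qquad \Psi(x)\ll Y^{-1/6}\ \ (|x|\le Y^{1/6-c}),\qquad \int_{|x|>X^{3\eta}}\Psi\ll X^{-10}.
\end{equation}
Suppose that $n_j$ runs over a finite set with exponential sum $F_j(x)=\sum e(n_j^cx)$. Splitting $\phi_\tau$ into $\phi_\tau*\phi_B$ and the remainder gives
\begin{equation}\label{split}
\sum_{n_1,\ldots,n_s}\phi_\tau(n_1^c+\cdots+n_s^c-R)=\mathfrak M(R)+\mathfrak m(R),
\end{equation}
where the `major arc' and `minor arc' terms satisfy
\begin{align}
\mathfrak M(R)&\gg B^{-1}\,\#\{(n_j):|n_1^c+\cdots+n_s^c-R|\le B/4\},\label{maj}\\
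\mathfrak m(R)&=\int F_1(x)\cdots F_s(x)\Psi(x)e(-Rx)\,dx.\label{min}
\end{align}
The number of solutions of $(1)_s$ is $\gg\tau(\mathfrak M(R)+\mathfrak m(R))$.

The major arc needs only known facts about primes in short intervals. The minor arc in Theorems \ref{t1} and \ref{t2} is treated in three stages.

(a) We pass to matrices $g(m^c-n^c)$, where $g$ is the Fourier transform of a piece of $|S_Y|^2$. If $m-n$ is somewhat smaller than $X^{2-c}$, such a matrix is nearly constant along diagonals. Its norm is then controlled by correlations between nearby rows.

(b) Those correlations are small unless $g$ has large local Fourier coefficients. By positivity, large local coefficients force $|S_Y|^2$ to have large mass on a short interval.

(c) There are very few such intervals, and a weak pointwise bound disposes of them.

Stage (a) requires a length $H$ with $Y^{c-1}<H<X^{2-c}$ and $HX^{c-1}\le Y^c$. For $Y=X$ this means $c<3/2$. With $Y$ free it means $(c-1)^2<2-c$, which is the source of the golden ratio.

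\section{Auxiliary lemmas for the minor arc}

\begin{lem}\label{mean}
Let $|b_n|\le1$, and let $\mc J$ be an interval of length $\xi>0$. Then
\begin{align*}
\int_{\mc J}\Big|\sum_{n\sim N}b_ne(n^cx)\Big|^2dx&\ll\xi N+N^{2-c},\tag{i}\\
\int_{\mc J}\Big|\sum_{n\sim N}b_ne(n^cx)\Big|^4dx&\ll N^\eps(\xi N^2+N^{4-c}).\tag{ii}
\end{align*}
Also $|n_1^c+n_2^c-n_3^c-n_4^c|\le1/\xi$ has $O(N^{2+\eps}+N^{4-c+\eps}/\xi)$ solutions with $n_j\sim N$.
\end{lem}

\begin{proof}
Part (i) follows from \cite{mv}, since the $n^c$ are $\gg N^{c-1}$ apart. For dyadic ranges the last assertion is the theorem of Robert and Sargos \cite[Theorem 2]{rs}. Fej\'er's kernel shows that it is equivalent to (ii), and (ii) extends to $n\sim N$ by Minkowski's inequality.
\end{proof}

\begin{lem}\label{point}
{\rm(i)} Fix $0<\theta<1$. Let $f(t)=yt^c$ or $y\log t$, with $M^\theta\le M|f'(M)|\le M^{1/\theta}$. The sum of $e(f(m))$ over any interval of integers $m\sim M$ is $O(M^{1-\delta_1})$, where $\delta_1=\delta_1(\theta)>0$.

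{\rm(ii)} There is $\delta_0\in(0,\frac1{12}]$ such that $S_N(x)\ll N^{1-\delta_0}$ for $N^{1/6}\le|x|N^c\le N^3$.
\end{lem}

\begin{proof}
Part (i) is van der Corput's estimate \cite[Theorem 2.9]{gk} with a sufficiently high derivative. For (ii), use partial summation and Vaughan's identity. The Type I sums have a smooth variable of size $\gg N^{2/3}$, to which (i) applies. In the Type II sums both variables $m,n$ are $\gg N^{1/3}$. After Cauchy's inequality, pairs with $|n-n'|\le nN^{-1/12}$ are estimated trivially. For the other pairs, (i) applies to the sum of $e(x(n^c-n'^c)m^c)$ over $m$.
\end{proof}

\begin{lem}\label{count}
Let $c<2$ and $0\le u\ll N$. There are $O(N^{2-c})$ pairs of integers $n<m$, both $\asymp N$, with $m^c-n^c\in[u,u+1]$.
\end{lem}

\begin{proof}
We have $h=m-n\asymp(u+1)N^{1-c}$. For fixed $h$, the derivative of $(n+h)^c-n^c$ is $\asymp hN^{c-2}\ll1$. So there are $O(N^{2-c}/h)$ values of $n$. Now sum over $h$.
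\end{proof}

For integrable $w\ge0$ and $Z\ge1$, define
\[\mu_Z(w)=\sup_x\int_x^{x+1/Z}w,\qquad \nu_Z(w)=Z\int\Big(\int_x^{x+1/Z}w\Big)^2dx.\]
Thus
\begin{equation}\label{numu}
\nu_Z(w)=\iint w(x)w(y)\max(0,1-Z|x-y|)\,dx\,dy\le\mu_Z(w)\|w\|_1.
\end{equation}
For smooth $g$, put $g^*(u)=\max_{|v-u|\le1}(|g(v)|+|g'(v)|)$. We use the following form of Gallagher's lemma \cite{gal}.

\begin{lem}\label{gall}
Let $w\ge0$, with $(1+|x|)^2w$ integrable. Put $g(u)=\int w(x)e(xu)\,dx$ and $\nu=\nu_Z((1+|x|)^2w)$. For fixed $C$,
\[\int_{|u|\le CZ}(|g|^2+|g'|^2+|g''|^2)\,du\ll Z\nu.\]
If points $u_i\in[-CZ,CZ]$, counted with multiplicity, number $O(A)$ in each unit interval, then $\sum_ig^*(u_i)^2\ll AZ\nu$.
\end{lem}

\begin{proof}
Plancherel's theorem gives
\[\int|g(u)|^2\Big(\frac{\sin(\pi u/Z')}{\pi u/Z'}\Big)^2du=Z'\nu_{Z'}(w).\]
Take $Z'$ to be a large multiple of $Z$, and note from \eqref{numu} that $\nu_{Z'}\le\nu_Z$. The derivatives are treated in the same way. The last assertion follows because $g^*(u)^2\ll\int_{u-1}^{u+1}(|g|^2+|g'|^2+|g''|^2)$.
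\end{proof}

Next comes a version of van der Corput's inequality for matrices that are nearly constant along diagonals.

\begin{lem}\label{vdc}
Let $G(m,n)$ be finitely supported on $\mathbb Z^2$, with operator norm $\|G\|$ on $\ell^2(\mathbb Z)$. For every integer $J\ge1$,
\begin{align*}
\|G\|^2\ll{}&\frac1J\sum_{0\le j<J}\Big|\sum_{m,n}G(m+j,n)\overline{G(m,n)}\Big|\\
&+J^4\sum_{m,n}|G(m+1,n+1)-G(m,n)|^2.
\end{align*}
\end{lem}

\begin{proof}
Let $(\mathsf Sa)(m)=a(m+1)$ and
\[P_r=\frac1J\sum_{0\le j<J}e(rj/J)\mathsf S^j\qquad(0\le r<J).\]
On the Fourier side, $P_r$ is multiplication by $d(\theta+r/J)$, where $d(\theta)=J^{-1}\sum_{0\le j<J}e(j\theta)$. For every $\theta$ we have $\sum_r|d(\theta+r/J)|^2=1$, and $|d(\theta+r/J)|\ge2/\pi$ for some $r$. Hence $\sum_r\|P_ra\|^2=\|a\|^2$, and $Q=\sum_r(P_r^*P_r)^2$ has an inverse of norm $O(1)$.

Put $\beta=\|\mathsf SG\mathsf S^{-1}-G\|$. The commutator of $G$ with $\mathsf S^j$ has norm at most $|j|\beta$, so its commutator with $P_r^*P_r$ has norm at most $J\beta$. Therefore
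\[\Big\|GQ-\sum_rP_r^*(P_rGP_r^*)P_r\Big\|\le J^2\beta.\]
For unit vectors $a,b$ we have $\sum_r\|P_ra\|\|P_rb\|\le1$. So the sum over $r$ in the last display has norm at most $\max_r\|P_rG\|$, and
\[\|G\|\ll\max_r\|P_rG\|+J^2\beta.\]
Bound both norms on the right by Hilbert--Schmidt norms and expand the squares.
\end{proof}

\section{The minor arc: a weighted mean square}\label{s3}

In this section $1<c<5/3$ and $0<\sigma\le(5-3c)/16$. Put
\begin{gather*}
K=X^{c-1},\qquad L=X^{2-c},\qquad J=[X^\sigma],\\
H=LJ^{-3},\qquad U=HK=XJ^{-3},\qquad D=LJ^{-8},\qquad Z=\min(D,JK).
\end{gather*}
Since $L^2\ge KJ^{16}$, we have
\begin{equation}\label{par}
D\ge1,\qquad H\ge J^5,\qquad HZ\ge KJ^5.
\end{equation}
Divide $(X/8,X]$ into intervals $I$ of length between $H/2$ and $H$. For $|a_n|\le1$, let
\[A_I(x)=\sum_{n\in I}a_ne(n^cx),\qquad\mc F(x)=\sum_I|A_I(x)|^2.\]

\begin{lem}\label{key}
Let $w\ge0$ be bounded, measurable and supported in an interval of length $1$.

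{\rm(i)} We have $\int w\mc F\ll X\|w\|_1+XH\nu_U(w)^{1/2}$.

{\rm(ii)} If $\nu_U(w)\ll1$, $\mu_Z(w)\ll1$ and $\mu_D(w)\ll J^{-10}$, then
\[\int w\mc F\ll X\|w\|_1+XHJ^{-1/2}.\]
\end{lem}

\begin{proof}
Replacing $a_n$ by $a_ne(tn^c)$, we may suppose that $w$ is supported in $[0,1]$. Let $g(u)=\int w(x)e(xu)\,dx$ and $\Delta(n,h)=(n+h)^c-n^c$. Lemmas \ref{count} and \ref{gall} give
\begin{equation}\label{hs}
\sum_{X/9\le n\le2X}\ \sum_{1\le h\le H}g^*(\Delta(n,h))^2\ll LU\nu_U(w)=XH\nu_U(w).
\end{equation}
Expanding $\mc F$,
\begin{equation}\label{exp}
\int w\mc F\le X\|w\|_1+2\Big|\sum_I\sum_{\substack{m,n\in I\\m>n}}a_m\overline{a_n}\,g(m^c-n^c)\Big|.
\end{equation}
Part (i) follows by Cauchy's inequality. In (ii), the same argument shows that the terms with $m-n\le H/J$ contribute $O(XHJ^{-1/2})$. We treat the remaining terms in four steps.

\smallskip
\emph{Step 1: correlations of rows.} Let $\psi_I(n)=\max(0,1-\operatorname{dist}(n,I)/H)$ and
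\[G_I(m,n)=\psi_I(n)g(m^c-n^c)\qquad(H/J<m-n\le H),\]
with $G_I(m,n)=0$ otherwise. The remaining terms of \eqref{exp} contribute $O(H\sum_I\|G_I\|)$. As there are $O(X/H)$ intervals $I$, it is enough to prove that
\begin{equation}\label{goal}
\sum_I\|G_I\|^2\ll XH/J.
\end{equation}

We apply Lemma \ref{vdc}. For $h\le H$ we have $\Delta(n+1,h)-\Delta(n,h)\asymp h/L\le J^{-3}$. Hence
\[G_I(m+1,n+1)-G_I(m,n)\ll J^{-3}g^*(m^c-n^c).\]
Each $n$ occurs for $O(1)$ intervals $I$. So by \eqref{hs}, the last term in Lemma \ref{vdc} contributes $O(XHJ^{-2})$ in all, and the term $j=0$ contributes $O(XH/J)$. It remains to show, for each fixed $j$ with $1\le j<J$, that
\begin{equation}\label{tj}
\mc T:=\sum_I\sum_{H/J<h\le H-j}\Big|\sum_n\psi_I(n)^2g(\Delta(n,h+j))\overline{g(\Delta(n,h))}\Big|\ll\frac{XH}J.
\end{equation}

\smallskip
\emph{Step 2: replacing the sum over $n$ by an integral.} Take a smooth $\chi\ge0$, supported in $(-1,1)$, with $\sum_{k\in\mathbb Z}\chi(t-k)=1$. Put $g_k(u)=g(u)\chi(u/D-k)$, and substitute $g=\sum_kg_k$ in the conjugated factor of \eqref{tj}.

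Let $\mc H_k$ be the set of $h$ for which $(h,k)$ gives a nonzero term. For such $h$ we have $kD\asymp\Delta(n,h)\asymp hK$. Thus
\[1\le k\ll U/D,\qquad h\asymp H_k:=kD/K,\qquad H/J\ll H_k\ll H.\]
Fix $k$ and $h\in\mc H_k$. The integers $n$ with $|\Delta(n,h)-kD|\le D+1$ form an interval $\mc W$ of length $O(DL/h)=O(H/J)$. Only $O(1)$ of the $\psi_I$ are nonzero on $\mc W$, and each varies there by $O(1/J)$. The intervals
\[[\Delta(n,h),\Delta(n+1,h)]\qquad(n\in\mc W)\]
cover the support of $g_k$ without overlapping. Their lengths are $\gamma(1+O(1/J))$, where $\gamma$ is independent of $n$ and $J^{-4}\ll\gamma\ll J^{-3}$.

Both $\Delta(n+h,j)/j$ and $\Delta(n,h)/h$ are values of $ct^{c-1}$ with $t\in[n,n+H]$. They therefore differ by $O(H/L)$. It follows that, for $n\in\mc W$,
\[\Delta(n,h+j)=\Delta(n,h)+v_h+O(J^{-2}),\qquad v_h:=\frac{jkD}h\asymp jK.\]
So for $u\in[\Delta(n,h),\Delta(n+1,h)]$,
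\begin{align*}
g(\Delta(n,h+j))\overline{g_k(\Delta(n,h))}={}&g(u+v_h)\overline{g_k(u)}\\
&+O\big(J^{-2}g^*(\Delta(n,h+j))\,g^*(\Delta(n,h))\big).
\end{align*}
Average this over $u$ and sum over $n\in\mc W$, replacing $\psi_I(n)^2$ and the lengths of the intervals by constants. Each $(n,h)$ occurs for $O(1)$ values of $k$. By Cauchy's inequality and \eqref{hs}, the errors total $O(XH/J)$. We obtain
\begin{equation}\label{tj2}
\mc T\ll\frac{XH}J+J^4\sum_k\mc C_k,\qquad\mc C_k=\sum_{h\in\mc H_k}\Big|\int g(u+v_h)\overline{g_k(u)}\,du\Big|.
\end{equation}

\smallskip
\emph{Step 3: spacing of the shifts.} We argue as in the proof of Bombieri's form of Bessel's inequality. For suitable $|c_h|=1$,
\[\mc C_k=\int g(u)\,\overline{\sum_hc_hg_k(u-v_h)}\,du\le(E_kQ_k)^{1/2}.\]
Here $E_k$ is the integral of $|g|^2$ over a range $|u-kD|\ll D+JK$, and
\[Q_k=\sum_{h,h'\in\mc H_k}|\rho_k(v_h-v_{h'})|,\qquad\rho_k(v)=\int g_k(u+v)\overline{g_k(u)}\,du.\]
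Put $e_k=\int(|g_k|^2+|g_k'|^2)$. Lemma \ref{gall} shows that
\begin{equation}\label{ek}
\sum_ke_k\ll U,\qquad\sum_kE_k\ll\Big(1+\frac{JK}D\Big)U\ll\frac{JKU}Z.
\end{equation}

Since $\rho_k(v)=0$ for $|v|\ge2D$, and $v_h\ll JK$, only differences $v_h-v_{h'}\ll Z$ matter. We claim that, for $0\le r\ll Z$,
\begin{equation}\label{space}
\#\{h,h'\in\mc H_k:\ h<h',\ v_h-v_{h'}\in[r,r+1]\}\ll H^2/K.
\end{equation}
Write $h'=h+d$ and $\omega=jK/H_k$. Then
\[v_h-v_{h+d}=\frac{jkDd}{h(h+d)}\asymp d\omega.\]
So there are $O((r+1)/\omega)$ possible $d\ge1$. If $r\ge1$, then $d\omega\asymp r$, and the derivative of this expression with respect to $h$ has size $\asymp r/H_k$. As $r\ll D\ll H_k$, each $d$ allows $O(H_k/(r+1))$ values of $h$. The last statement is trivial if $r<1$. The number of pairs is therefore $O(H_k/\omega)$, which proves \eqref{space}.

\smallskip
\emph{Step 4: use of the hypotheses on $w$.} Let $W_k(x)=(1+|x|)|\widehat{g_k}(x)|$. Since $w$ is supported in $[0,1]$ and $\widehat\chi$ decays rapidly,
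\[W_k(x)\ll D\int w(y)(1+D|x-y|)^{-2}dy.\]
Hence $\sup W_k\ll D\mu_D(w)\ll DJ^{-10}$ and $\mu_Z(W_k)\ll\mu_Z(w)\ll1$. Also $\int W_k^2\ll e_k$. By \eqref{numu},
\[\nu_Z(W_k^2)\ll DJ^{-10}e_k.\]
Now $\rho_k(v)=\int|\widehat{g_k}(x)|^2e(xv)\,dx$, so Lemma \ref{gall} applies to $\rho_k$. We use it for the terms $h\ne h'$ of $Q_k$, together with \eqref{space} and Cauchy's inequality. This gives
\[Q_k\ll He_k+\frac{H^2Z}K(DJ^{-10}e_k)^{1/2}.\]
There are $O(U/D)$ values of $k$. By \eqref{ek} and \eqref{par},
\[\sum_kQ_k\ll HU+\frac{H^2ZU}{KJ^5}\ll\frac{H^2ZU}{KJ^5}.\]
Consequently
\[J^4\sum_k\mc C_k\ll J^4\Big(\frac{JKU}Z\cdot\frac{H^2ZU}{KJ^5}\Big)^{1/2}=J^2HU=\frac{XH}J.\]
With \eqref{tj2}, this proves \eqref{tj} and hence \eqref{goal}.
\end{proof}

\section{Minor arc in Theorems \ref{t1} and \ref{t2}}\label{s4}

Keep the notation of Section \ref{s3}, with $a_n$ the indicator function of the primes. The two parts of the theorems correspond to the cases
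\[\text{(i)}\ \ c<\tfrac{1+\sqrt5}2,\ \ Y=U^{1/c};\qquad\qquad\text{(ii)}\ \ c<\tfrac32,\ \ Y=X.\]
In case (i) we have $(c-1)/c<2-c$, and in case (ii) we have $c-1<2-c$. We may therefore fix $\sigma$ so small that
\begin{equation}\label{choice}
Y^{c-1}\le DJ^{-11},\qquad J^{22}\le Y^{2\delta_0},\qquad H\ge X^{1/3}.
\end{equation}
Since also $Y^{c-1}\le K$, we have $Y^{c-1}\le Z$ and $Y^{2c-2}\le U$. Moreover $D\le Y$, because $2-c\le1/c$. Our aim is the bound
\begin{equation}\label{main}
\int|S_XS_Y|^2\Psi\ll X^{2-c-\sigma/4}Y^2\qquad(\eta\le\sigma/36).
\end{equation}

By \eqref{psi} we need consider only $O(X^{3\eta})$ intervals $[t,t+1]$, with $|t|\ll X^{3\eta}$. On each of them, \eqref{psi} and Lemma \ref{point}(ii) give
\begin{equation}\label{sup}
|S_Y|^2\Psi\ll Y^{2-2\delta_0}.
\end{equation}
Let $w_0=Y^{c-2}|S_Y|^2$ on $[t,t+1]$, and $w_0=0$ elsewhere. Lemma \ref{mean}(i) yields
\begin{equation}\label{w0}
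\|w_0\|_1\ll Y^{c-1}\le H/J,\qquad\mu_D(w_0)\le\mu_Z(w_0)\ll1.
\end{equation}

We need finer information about the mass of $w_0$ on short intervals. Take a Schwartz function $\Theta\ge0$ with $\Theta\ge1$ on $[0,1]$ and $\widehat\Theta$ supported in $[-1,1]$. For $T\ge1$, integrate $|S_Y(y)|^2$ against $\Theta(T(y-x))$. This shows that
\begin{equation}\label{loc}
\int_x^{x+1/T}w_0\ll\frac{Y^{c-1}}T+|P_T(x)|,
\end{equation}
where
\[P_T(x)=\frac{Y^{c-2}}T\sum_{\substack{p,p'\sim Y\\p\ne p'}}\widehat\Theta\Big(\frac{p'^c-p^c}T\Big)e((p^c-p'^c)x).\]
Let $r(k)$ count the pairs $n<m$ with $m,n\sim Y$ and $[m^c-n^c]=k$. Using a similar majorant for $[t-1,t+1]$, we get
\begin{equation}\label{pt}
\int_{t-1}^{t+1}|P_T|^2\ll\frac{Y^{2c-4}}{T^2}\sum_{0\le k\le T}r(k)^2\ll
\begin{cases}T^{-1}&(T\le Y),\\ Y^\eps T^{-1}&(T=Y^c).\end{cases}
\end{equation}
The first bound comes from Lemma \ref{count}, and the second from Lemma \ref{mean}. We have $U=Y^c$ in case (i) and $U\le Y$ in case (ii). So in both cases
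\begin{equation}\label{nuU}
\nu_U(w_0)\ll Y^{2c-2}/U+X^\eps\ll X^\eps.
\end{equation}

Cover $[t,t+1]$ by consecutive cells of length $1/D$. Call a cell \emph{heavy} if the integral of $w_0$ over it exceeds $J^{-10}$. If $[y,y+1/D)$ is heavy, then \eqref{loc} and \eqref{choice} show that $|P_{D/2}|\gg J^{-10}$ throughout $[y-1/D,y)$. By \eqref{pt}, there are $O(J^{20})$ heavy cells.

Write $w_0=w^\sharp+w^\flat$, where $w^\sharp$ is the restriction of $w_0$ to the heavy cells. From \eqref{w0},
\begin{equation}\label{heavy}
\|w^\sharp\|_1\ll J^{20}.
\end{equation}
On the other hand $\mu_D(w^\flat)\le2J^{-10}$. In view of \eqref{w0} and \eqref{nuU}, Lemma \ref{key}(ii) applies to $X^{-\eps}w^\flat$. It gives
\begin{equation}\label{light}
\int w^\flat\mc F\ll XHJ^{-1/3}.
\end{equation}

\emph{Case} (ii). We have $|S_X|^2\ll(X/H)\mc F$. By \eqref{sup}, \eqref{heavy} and \eqref{light},
\[\int_t^{t+1}|S_X|^4\Psi\ll X^{2-c}\Big(\frac XH\int w^\flat\mc F+X^{2-2\delta_0}\|w^\sharp\|_1\Big)\ll X^{4-c}J^{-1/3}.\]
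Summing over the unit intervals gives \eqref{main}.

\emph{Case} (i). The Fourier transform of $|S_Y|^2\Psi$ is supported in $|u|\le2Y^c=2HK$. Hence $\int A_I\overline{A_{I'}}|S_Y|^2\Psi$ vanishes unless $I$ and $I'$ lie within $O(H)$ of each other. As $\Psi\ge0$, it follows that
\begin{equation}\label{orth}
\int|S_XS_Y|^2\Psi\ll\int\mc F|S_Y|^2\Psi.
\end{equation}
From \eqref{sup} and $U=Y^c$ we have $\mu_U(w^\sharp\Psi)\ll Y^{-2\delta_0}$. Then \eqref{numu}, \eqref{heavy} and \eqref{choice} give $\nu_U(w^\sharp\Psi)\ll J^{-2}$. By Lemma \ref{key}(i) and \eqref{w0}, $\int w^\sharp\Psi\mc F\ll XH/J$. Together with \eqref{light}, this yields
\[\int_t^{t+1}\mc F|S_Y|^2\Psi\ll Y^{2-c}XHJ^{-1/3}=X^{2-c}Y^2J^{-1/3}.\]
Sum over the unit intervals and use \eqref{orth} to obtain \eqref{main}.

\section{Minor arc in Theorem \ref{t3}}

Here $Y=X$ and $1<c<2$. We exploit a small prime factor, in the spirit of Matom\"aki and Radziwi\l\l\ \cite{mr}. Let $M=X^{(2-c)/12}$, $N=X/M$, and
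\[T(y)=\sum_{N/7<p\le N}e(p^cy),\qquad S^*(x)=\sum_{0.9M<q\le M}T(q^cx),\]
where $q$ is prime. The products $qp$ are distinct and satisfy $qp\sim X$. We shall prove that, for some $\delta_2=\delta_2(c)>0$,
\begin{equation}\label{e2}
\int|S^*|^4\Psi\ll X^{4-c-\delta_2}.
\end{equation}

By \eqref{psi} and Lemma \ref{mean}(ii), the ranges $|x|\le X^{1/6-c}$ and $|x|>X^{3\eta}$ are harmless. By symmetry it is enough to treat intervals $[\xi,2\xi]$ with
\[X^{1/6}\le F:=\xi X^c\le X^{c+3\eta}.\]
Take a smooth, compactly supported $\chi_1\ge0$ equal to $1$ on $[-1,1]$, and let
\[G(v)=|T(e^v)|^2\chi_1(v-\log(\xi M^c)).\]
Lemma \ref{mean} gives
\[\int G\ll N+N^2/F,\qquad\int G^2\ll X^\eps(N^2+N^4/F).\]
Apply Cauchy's inequality to the sum over $q$, and then extend that sum to all integers $m\in(0.9M,M]$. By Plancherel's theorem,
\begin{align*}
\int_\xi^{2\xi}|S^*|^4&\ll\xi M^2\int\Big(\sum_mG(v+c\log m)\Big)^2dv\\
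&=\xi M^2\int|\widehat G(y)|^2\Big|\sum_me(cy\log m)\Big|^2dy.
\end{align*}
Since $G^{(k)}\ll_kN^2F^k$, the range $|y|>X^3$ is negligible. For $M<|y|\le X^3$, the sum over $m$ is $O(M^{1-\delta_1})$ by Lemma \ref{point}(i). For $|y|\le M$ we use $|\widehat G|\le\int G$. The result is
\begin{align*}
\int_\xi^{2\xi}|S^*|^4&\ll\xi M^4\big\{M(N^2+N^4/F^2)+M^{-2\delta_1}X^\eps(N^2+N^4/F)\big\}\\
&\ll X^{4-c}(FM/N^2+M/F+M^{-\delta_1}).
\end{align*}
Here $FM/N^2\le X^{3\eta}M^{-9}$ and $M/F\le X^{-1/12}$. This proves \eqref{e2}.

Lemma \ref{mean}(ii) and \eqref{psi} also give $\int|S_X|^4\Psi\ll X^{4-c+\eps}$. By H\"older's inequality,
\begin{equation}\label{e2b}
\int\big(|S^*|^2|S_X|^2+|S^*||S_X|^3\big)\Psi\ll X^{4-c-\delta_2/5}.
\end{equation}

\section{Minor arc in Theorem \ref{t4}}

Again $Y=X$. Cai's device (see \cite[Lemma 13]{bak}) is a form of the Hal\'asz--Montgomery inequality. We combine it with Huxley's idea of subdividing the range \cite{hux}, and show that
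\begin{equation}\label{five}
\int|S_X|^5\Psi\ll X^{5-c-\delta_3}
\end{equation}
for some $\delta_3>0$.

The range $|x|\le X^{1/6-c}$ contributes $O(X^{5-c-1/6})$, by \eqref{psi} and Lemma \ref{mean}(i). Elsewhere in $|x|\le X^{3\eta}$ we have $S_X\ll X^{1-\delta_0}$. It suffices to save a fixed power of $X$ on the part of this set lying in a given unit interval.

Let $0<\beta<\delta_0$ be small, and put $\lambda_0=X^{-\max(c-2,0)-\beta}$. By Lemma \ref{mean}(ii), the points with $|S_X|\le\lambda_0X$ contribute $O(X^{5-c-\beta+\eps})$. If $c<2$ there are no other points. Suppose that $c>2$, and let $E_\lambda$ be the subset on which $\lambda X<|S_X|\le2\lambda X$, where $\lambda_0\le\lambda\ll X^{-\delta_0}$.

Bourgain's exponent pair $(\frac{13}{84}+\eps,\frac{55}{84}+\eps)$ \cite{bou} gives
\[A(x):=\sum_{n\sim X}e(n^cx)\ll\min(X,X^{1-c}|x|^{-1})+(|x|X^c)^{13/84}X^{1/2+\eps}\quad(|x|\le1).\]
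Let $E$ be the part of $E_\lambda$ in an interval of length $\ell=X^{-c}(\lambda^2X^{1/2-2\eps})^{84/13}$. In $\int_E|S_X|$, write $|S_X|$ as $S_X$ times a unimodular function. Apply Cauchy's inequality to the sum over $p$ and extend it to all $n\sim X$. With $|E|$ the measure of $E$, we find that
\[(\lambda X|E|)^2\le X\int_E\int_E|A(x-y)|\,dx\,dy\ll X^{2-c}\mc L|E|+\lambda^2X^{2-\eps}|E|^2.\]
Hence $|E|\ll\lambda^{-2}X^{-c}\mc L$, and
\[\int_{E_\lambda}|S_X|^5\ll X^{5-c}\mc L\lambda^3(1+\ell^{-1})\ll X^{5-c}\mc L\big(X^{-3\delta_0}+X^{(142c-300+129\beta+168\eps)/13}\big).\]
Since $142c<300$, this proves \eqref{five}.

\section{Major arc in Theorems \ref{t1}--\ref{t4}}

\begin{lem}\label{primes}
{\rm(i)} For large $N$, a subinterval of $[N/8,N]$ of length $\asymp N^{2/3}$ contains $\gg N^{2/3}/\log N$ primes.

{\rm(ii)} There is $\delta_4>0$ such that $(t,t+t^{1/4}]$ contains $\gg t^{1/4}/\log t$ primes for all $t\in[X/8,X]$ outside a set of measure $O(X^{1-\delta_4})$.
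\end{lem}

\begin{proof}
Part (i) is contained in \cite{hux}. Part (ii), with any exponent above $1/6$ in place of $1/4$, is due to Bazzanella and Perelli \cite[Theorem 2(i) and Corollary 1(i)]{bp}. See also \cite[\S1.2]{gt}.
\end{proof}

In each case below, one prime $p\sim Y$ is chosen last, subject to $|p^c-z|\le B/4$ for some $z\in[Y^c/6,3Y^c/4]$. By Lemma \ref{primes}(i) there are $\gg BY^{1-c}/\mc L$ choices. If the other variables can be selected in $\mc R$ ways, then \eqref{maj} gives
\begin{equation}\label{maj2}
\mathfrak M(R)\gg\mc R\,Y^{1-c}/\mc L.
\end{equation}

\medskip
(a) \textbf{Theorems \ref{t1}(ii), \ref{t2}(ii), \ref{t3} and \ref{t4}.} Choose the first $s-1$ variables with $n_j^c\in[R/s-R/100,R/s]$. By the prime number theorem there are $\gg X/\mc L$ choices for each, including the product $qp$ in Theorem \ref{t3}. The remainder $z$ lies in $[R/s,R/s+R/25]$. Thus
\[\mathfrak M(R)\gg X^{s-c}\mc L^{-s}\]
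for every $R\in[0.9X^c,X^c]$.

\medskip
(b) \textbf{Theorems \ref{t1}(i) and \ref{t2}(i).} Now $Y^c=U=HK$ and $H\ge X^{1/3}$. Divide $(X/8,X]$ into blocks of length between $H/40$ and $H/20$. Call a block \emph{good} if at most half of it is exceptional in Lemma \ref{primes}(ii). Integrating over $t$ shows that a good block contains $\gg H/\mc L$ primes. All but $O(X^{1-\delta_4}/H)$ blocks are good.

For $X^c/4\le y\le X^c$, the condition
\begin{equation}\label{short}
U/2\le y-p^c\le3U/4
\end{equation}
confines $p$ to a subinterval of $(X/8,X]$ of length at least $H/8$. This subinterval contains a whole block. So \eqref{short} has $\gg H/\mc L$ prime solutions unless $y\in\mc E$, where $\mc E$ is a union of $O(X^{1-\delta_4}/H)$ intervals of length $O(U)$. The measure of $\mc E$ is $O(X^{c-\delta_4})$.

For $s=2$, take $y=R$. Then \eqref{maj2} gives
\[\mathfrak M(R)\gg HY^{1-c}\mc L^{-2}=X^{1-c}Y\mc L^{-2}\qquad(R\notin\mc E).\]

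For $s=4$, first choose $p_1$ with $p_1^c\in[R/3,R/2]$ and $y=R-p_1^c\notin\mc E$. Each interval of $\mc E$ excludes $O(H)$ integers, so $\gg X/\mc L$ primes remain. Next choose $p_2$ satisfying \eqref{short}, and $p_3\sim Y$ with $p_3^c\in[U/5,U/4]$. The remainder $z$ lies in $[U/4,3U/4]$. Hence, for every $R\in[0.9X^c,X^c]$,
\[\mathfrak M(R)\gg XHY^{2-c}\mc L^{-4}=X^{2-c}Y^2\mc L^{-4}.\]

\medskip
(c) \textbf{Completion of the proofs.} For $s=4$ and $5$, the bounds \eqref{main}, \eqref{e2b} and \eqref{five} show that $\mathfrak m(R)$ is smaller than the above lower bound for $\mathfrak M(R)$ by a power of $X$.

For $s=2$, apply Plancherel's theorem to \eqref{min}. Since $\Psi^2\le\Psi$, \eqref{main} or \eqref{e2b} gives
\[\int|\mathfrak m(R)|^2dR\ll X^{2-c-\delta_5}Y^2\]
for some $\delta_5>0$. So $|\mathfrak m(R)|\le X^{1-c-\delta_5/4}Y$ outside a set of measure $O(X^{c-\delta_5/2})$.

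By \eqref{split}, the number of solutions is $\gg\tau\mathfrak M(R)$ for all the values of $R$ in question. In case (a) this gives $(2)_s$. Indeed every variable exceeds $X/8\ge R^{1/c}/8$, and $(1)_s$ forces it to be at most $R^{1/c}$. In case (b) we have $Y\ge X^{(1-3\sigma)/c}$. The bounds for $\mc N_2(R)$ and $\mc N_4(R)$ follow on taking $\sigma$ and $\eta$ small in terms of $\kappa$. \qed

\end{document}
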